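\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{para}[Theorem]{}

\begin{document}

\title[Rescaling arcs and the Nash map]{Rescaling arcs shows that
non-uniruled divisors lie in the image of the Nash map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give an elementary proof of a theorem of
Lejeune-Jalabert and Reguera: on a resolution of singularities of a
variety $X$, every non-uniruled exceptional divisor is essential and
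comes from an irreducible component of the space of arcs centered in
$\Sing X$. One substitution $t \mapsto ct$ in power series over a
valuation ring replaces the curve selection lemma and the study of
wedges. The proof is valid over every algebraically closed field.

\section{Introduction}

In a manuscript of the sixties ([Na]), J. Nash compared the resolutions
of a singular variety $X$ with the set $X_\infty^{\Sing}$ of arcs on $X$
whose center is a singular point. He showed that, in characteristic
zero, each irreducible component of this set determines an
{\it essential divisor}, that is, a divisorial valuation whose center on
every resolution is a component of the exceptional locus. The resulting
injection is the {\it Nash map}. It is bijective for surfaces ([FP]),
but not in general ([IK]).

In 2008, M. Lejeune-Jalabert and A. Reguera proved that, over an
uncountable algebraically closed field $k$ of characteristic zero, its
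image contains all non-uniruled exceptional divisors ([LR], thm.~3.3).
Following [Le], they argue with wedges $\Spec K[[\xi,t]] \to X$. A
divisor outside the image gives a wedge which does not lift to the
resolution. This is a consequence of Reguera's curve selection lemma,
which in turn rests on her theorem that certain completed local rings of
the space of arcs are Noetherian ([Re]). They then specialize the wedge
to $k$, eliminate its indeterminacies to find rational curves, and
conclude with the theory of free curves. That the divisor is essential
is deduced separately from a theorem of Abhyankar.

In 2016, T. de Fernex and R. Docampo recovered the result from their
theorem on terminal valuations together with [HM], noting that the proof
in [LR] is the simpler one ([FD1]). They too use the curve selection
lemma. They later gave a new proof of the Noetherianity behind it, by
computing the differentials of the space of arcs ([FD2]).

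In this note we show that no such finiteness theorem is needed. In any
scheme, a specialization is realized by a valuation ring, in general not
discrete, and this is enough for our purpose. In section 2, we take an
arc over such a ring, rescale its parameter, and reduce modulo the
maximal ideal. The outcome is an explicit parametrization of a rational
curve through the generic point of the divisor (prop.~\ref{key}). In
section 3, we deduce both assertions of the theorem, with no condition
on the cardinality or the characteristic of $k$ (thm.~\ref{main}).
Besides the first properties of arcs, we only use the existence of
valuation rings, the valuative criterion of properness and elementary
dimension theory.

The strategy of extracting a rational curve from a degeneration of arcs
is that of [LR]. The rescaling is the first step of Newton's polygon
method, and is analogous to Brody's reparametrization of holomorphic
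discs ([Br]). For particular surfaces given by explicit equations,
weighted initial forms of wedges were used by M. Leyton-Alvarez ([LA]),
and Reguera's lemma was avoided, by means of jets, by C. Pl\'enat and
M. Spivakovsky ([PS]). Lemma \ref{unir} is standard, and the last
paragraph of the proof of thm.~\ref{main} is Nash's argument; both are
included for completeness.

\section{Rescaled arcs and rational curves}

\begin{para}\label{arcs}
We first fix the notation for arcs; see [EM] or [IK] for the facts
recalled here and in \ref{res}. Throughout, $k$ is an algebraically
closed field and $X$ is a variety over $k$, i.e. an integral separated
$k$-scheme of finite type.

A point $P$ of the space of arcs $X_\infty$, with residue field
$\kappa(P)$, defines an arc $h_P: \Spec \kappa(P)[[t]] \to X$. The
projection $j_0: X_\infty \to X$ sends $P$ to its {\it center}, the
image of the closed point by $h_P$. If $U=\Spec A$ is open in $X$, then
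$j_0^{-1}(U)=U_\infty$ is affine and, functorially in the $k$-algebra
$R$,
\begin{equation}\label{functor}
\operatorname{Hom}_k(\mathcal{O}(U_\infty),R) \cong
\operatorname{Hom}_k(A,R[[t]]).
\end{equation}

The point $P$ is called {\it fat} if $h_P$ is dominant. In this case
$\nu_P:=\ord_t \circ\, h_P^\sharp$ is a valuation of $k(X)$. Let
$p:Y\to X$ be a proper birational morphism of varieties, inducing
$p_\infty: Y_\infty \to X_\infty$, and let $P$ be fat. By the valuative
criterion of properness, $P$ has a {\it lifting}, i.e. a preimage under
$p_\infty$. A lifting of $P$ is again fat and defines the same
valuation, so {\it its center is the center of $\nu_P$ on $Y$}.
\end{para}

\begin{para}\label{res}
Let $p:Y\to X$ be a resolution of singularities: $Y$ is nonsingular, and
$p$ is proper, birational, and an isomorphism over $X\setminus \Sing X$.
An {\it exceptional divisor} is an irreducible component of
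$p^{-1}(\Sing X)$ of codimension one in $Y$. We put
$X_\infty^{\Sing}:=j_0^{-1}(\Sing X)$.

Let $F$ be an irreducible component of $p^{-1}(\Sing X)$. Locally on
$Y$, the scheme $Y_\infty$ is the product of $Y$ with an affine space of
infinite dimension. Hence the set $Y_\infty^F$ of arcs centered in $F$
is irreducible, and its generic point is centered at the generic point
of $F$. Let $P_F \in X_\infty$ be the image of the generic point of
$Y_\infty^F$, and let
$$
N_F:=\overline{\{P_F\}}=\overline{p_\infty(Y_\infty^F)}
\subseteq X_\infty^{\Sing}.
$$
If $F=E$ is a divisor, some arcs in $Y_\infty^E$ are transversal to $E$,
so a local equation of $E$ has order one along the generic one.
Therefore $P_E$ is fat, and $\nu_{P_E}$ is the divisorial valuation
$\nu_E$.

A divisorial valuation of $k(X)$ is an {\it essential divisor} if, for
every resolution $p':Y'\to X$, its center on $Y'$ is an irreducible
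component of $p'^{-1}(\Sing X)$. The {\it Nash map} assigns to each
irreducible component of $X_\infty^{\Sing}$ not contained in
$(\Sing X)_\infty$ the valuation of its generic point. Thus $\nu_E$ lies
in its image as soon as $N_E$ is an irreducible component of
$X_\infty^{\Sing}$.
\end{para}

The next lemma provides the change of parameter. A bar denotes the
reduction of coefficients modulo the maximal ideal.

\begin{Lemma}\label{rescale}
Let $V$ be a valuation ring of an algebraically closed field, with
maximal ideal $\mm$. Let $S_0,\ldots,S_r \in V[[t]]$ satisfy
$$
\overline{S}_i=a_i\,t^{n_i}+\text{terms of higher order},
\qquad a_i\neq 0,
$$
and suppose that $\ord_t S_0<n_0$. Then there is a nonzero $c\in\mm$
such that the series
$$
G_i:=c^{-n_i}S_i(ct), \qquad 0\le i\le r,
$$
lie in $V[[t]]$ and have the following properties:
\begin{itemize}
\item[(i)] each $\overline{G}_i$ is a polynomial of degree $n_i$ with
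leading coefficient $a_i$;
\item[(ii)] some $\overline{G}_i$ has at least two nonzero terms.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $S_i=\sum_j s_{ij}t^j$. For $j<n_i$ we have $s_{ij}\in\mm$, so we
may choose $c_{ij}\in\mm$ with $c_{ij}^{\,n_i-j}=s_{ij}$. The $c_{ij}$
are finite in number, and not all zero since $\ord_t S_0<n_0$. As $V$ is
a valuation ring, one of them divides all the others. We call it $c$.

The coefficient of $t^j$ in $G_i$ is $s_{ij}c^{\,j-n_i}$. For $j>n_i$ it
lies in $\mm$, and for $j=n_i$ it reduces to $a_i$. For $j<n_i$ it
equals $(c_{ij}/c)^{n_i-j}$, which lies in $V$, and is $1$ when
$c_{ij}=c$.
\end{proof}

\begin{Proposition}\label{key}
Let $E$ be an exceptional divisor on a resolution $p:Y\to X$, and let
$Q$ be a point of $X_\infty^{\Sing}$ whose closure contains $P_E$. Then
$Q$ is fat. If $\nu_Q\neq\nu_E$, there exist a field extension
$k\subseteq L$ and a $k$-embedding $k(E)\hookrightarrow L(t)$ whose
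image is not contained in $L$.
\end{Proposition}

\begin{proof}
{\it Step 1: an arc over a valuation ring.} Let $U=\Spec A$ be an open
subset of $X$ containing the center of $P_E$. Then $U_\infty$ contains
$P_E$, hence also $Q$, and $P_E$ defines a prime ideal $\wp$ of the
domain $R:=\mathcal{O}(U_\infty)/Q$. By Chevalley's extension theorem
([Ma], thm.~10.2), an algebraic closure of $\kappa(Q)$ has a valuation
ring $(V,\mm)$ with $R\subseteq V$ and $\mm\cap R=\wp$. Set $L:=V/\mm$.
By \eqref{functor}, we get a morphism of $k$-algebras
$\varphi:A\to V[[t]]$ such that, for all $g\in A$,
\begin{equation}\label{orders}
\ord_t\varphi(g)=\ord_t h_Q^\sharp(g), \qquad
\ord_t\overline{\varphi}(g)=\nu_E(g).
\end{equation}
Reduction cannot lower the order of a series. So $\varphi$ is injective,
$Q$ is fat, and $0\le\nu_Q\le\nu_E$ on $A$. Assume from now on that
$\nu_Q\ne\nu_E$.

\smallskip
{\it Step 2: coordinates on $Y$.} Let $\Spec B\subseteq p^{-1}(U)$ be an
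open set which meets $E$, and on which the ideal of $E$ is generated by
one element $y_1$. Write $B=k[y_1,\ldots,y_r]$. Replacing $y_i$ by
$y_i+1$ if necessary, we may suppose that $\nu_E(y_i)=0$ for $i\ge2$.

Choose three nonzero elements of $A$: one which vanishes on
$U\cap\Sing X$, one on which $\nu_Q<\nu_E$, and a common denominator of
$y_1,\ldots,y_r$. Their product $g_0$ satisfies
\begin{equation}\label{g0}
0<\nu_Q(g_0)<\nu_E(g_0), \qquad g_i:=y_i\,g_0\in A \quad (1\le i\le r).
\end{equation}
Set $n_i:=\nu_E(g_i)$ for $0\le i\le r$. Then $n_1=n_0+1$, and $n_i=n_0$
for $i\ge2$.

\smallskip
{\it Step 3: the curve.} By \eqref{orders} and \eqref{g0}, lemma
\ref{rescale} applies to $S_i:=\varphi(g_i)$. Let $a_i$, $c$ and $G_i$
be as in that lemma. The morphism $g\mapsto\varphi(g)(ct)$ is injective
on $A$, so it extends to an embedding $\psi$ of $k(X)$ in the fraction
field of $V[[t]]$. We have $\psi(g_i)=c^{n_i}G_i$, whence
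$$
\psi(y_1)=c\,G_1/G_0, \qquad \psi(y_i)=G_i/G_0 \quad (i\ge2).
$$
Thus $\psi(B)\subseteq V[[t]][1/G_0]$. Since $\overline{G}_0\ne0$,
reduction extends to a morphism $V[[t]][1/G_0]\to L((t))$. Composing it
with $\psi$, we obtain a morphism of $k$-algebras
$$
\theta:B\longrightarrow L(t), \qquad \theta(y_1)=0, \qquad
\theta(y_i)=\overline{G}_i/\overline{G}_0 \quad (i\ge2).
$$

We claim that $\ker\theta=y_1B$. By (i), the rational functions
$\theta(y_1),\ldots,\theta(y_r)$ are regular at $t=\infty$, where their
values are $0,a_2/a_0,\ldots,a_r/a_0$. On the other hand, by
\eqref{orders}, $\overline{\varphi}$ extends to $k(X)$ with
$\ord_t\overline{\varphi}=\nu_E$, so it maps $B$ into $L[[t]]$. The
series $\overline{\varphi}(y_i)=\overline{S}_i/\overline{S}_0$ take
these same values at $t=0$. As the $y_i$ generate $B$, it follows that
$$
\theta(b)(\infty)=\overline{\varphi}(b)(0)
\qquad \text{for all } b\in B.
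$$
The right-hand side is nonzero when $\nu_E(b)=0$, that is, when
$b\notin y_1B$. This proves the claim. Hence $\theta$ induces an
embedding of $k(E)$, the fraction field of $B/y_1B$, in $L(t)$.

\smallskip
{\it Step 4: the curve is not constant.} For $0\le i\le r$, write
$g_i=u_i\,y_1^{n_i}$ with $u_i\in B$. Applying $\psi$, dividing by
$c^{n_i}$ and reducing, we get
\begin{equation}\label{power}
\overline{G}_i=\theta(u_i)\,\ell^{\,n_i}, \qquad
\text{where } \ell:=\overline{G}_1/\overline{G}_0\in L(t).
\end{equation}
Suppose that $\theta(B)\subseteq L$. The polynomial $\overline{G}_0$ has
degree $n_0>0$, and it vanishes at $t=0$ because
$\ord_t G_0=\nu_Q(g_0)>0$. By \eqref{power}, $\ell^{\,n_0}$ is a nonzero
constant multiple of it. So $\ell$ is a polynomial of degree one
vanishing at $0$, i.e. $\ell\in L\,t$. Then \eqref{power} gives
$\overline{G}_i\in L\,t^{n_i}$ for every $i$, which contradicts (ii).
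\end{proof}

\begin{Remark}
The mechanism is already visible on the blowing-up of the origin in
$\AA^2_k$. As $\xi$ tends to $0$, the arcs $(x,y)=(t,\,\xi+t)$ tend to
an arc whose lifting is transversal to the exceptional curve. After the
substitution $t\mapsto\xi t$, both coordinates tend to $0$, while
$y/x=(1+t)/t$. The limit is now a parametrization of the exceptional
curve, which reaches the center of that lifting at $t=\infty$.
\end{Remark}

\section{Non-uniruled exceptional divisors}

\begin{Definition}
A variety $E$ of dimension $e$ over $k$ is uniruled if it is dominated,
through a rational map, by $T\times\PP^1_k$ for some $k$-variety $T$ of
dimension $e-1$.
\end{Definition}

As is well known (see [Ko], chap.~IV, sec.~1), the dimension of $T$ does
not matter, provided that the general line $\{z\}\times\PP^1_k$ is not
contracted. We need this in the following form.

\begin{Lemma}\label{unir}
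Let $E$ be a variety over $k$ and let $k\subseteq L$ be a field
extension. If there is a $k$-embedding $k(E)\hookrightarrow L(t)$ whose
image is not contained in $L$, then $E$ is uniruled.
\end{Lemma}

\begin{proof}
Since $k(E)$ is finitely generated, we may assume that $L=k(T)$ for an
affine variety $T$. The embedding then defines a dominant morphism
$\rho:\Omega\to E$ on a dense open subset $\Omega$ of $T\times\AA^1_k$,
and $\rho$ is not constant along $\{z\}\times\AA^1_k$ for general
$z\in T$. Let $w=(z,a)$ be a general closed point of $\Omega$. The fiber
$Z$ of $\rho$ through $w$ has dimension $\delta:=\dim T+1-\dim E$, and
it meets $\{z\}\times\AA^1_k$ in a finite set. So the maximal ideal
$M_z$ of $\mathcal{O}(T)$ generates an ideal of finite colength in
$\mathcal{O}_{Z,w}$. By prime avoidance, some
$f_1,\ldots,f_\delta\in M_z$ form a system of parameters of
$\mathcal{O}_{Z,w}$.

Let $T'\subseteq T$ be an irreducible component through $z$ of their
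zero locus. Then $\dim T'\ge\dim T-\delta=\dim E-1$. The restriction of
$\rho$ to $\Omega\cap(T'\times\AA^1_k)$ has a fiber in which $w$ is
isolated, so the closure of its image has dimension $\dim T'+1$. Hence
$\dim T'=\dim E-1$, and this restriction is dominant.
\end{proof}

\begin{Theorem}\label{main}
Let $k$ be an algebraically closed field, let $p:Y\to X$ be a resolution
of singularities of a $k$-variety, and let $E\subset Y$ be a
non-uniruled exceptional divisor. Then $\nu_E$ is an essential divisor
over $X$, and it lies in the image of the Nash map.
\end{Theorem}

\begin{proof}
Let $N$ be an irreducible closed subset of $X_\infty^{\Sing}$ containing
$N_E$, and let $Q$ be its generic point. Since $E$ is not uniruled,
prop.~\ref{key} and lemma \ref{unir} show that $Q$ is fat and that
$\nu_Q=\nu_E$. By \ref{arcs}, $Q$ has a lifting to $Y$ centered at the
generic point of $E$. Thus $Q\in N_E$, i.e. $N=N_E$. This proves that
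$N_E$ is an irreducible component of $X_\infty^{\Sing}$.

Now let $p':Y'\to X$ be any resolution. The center of $\nu_E$ on $Y'$
lies in some irreducible component $F$ of $p'^{-1}(\Sing X)$. By
\ref{arcs}, $P_E$ has a lifting in $(Y')^F_\infty$, so
$N_E\subseteq N_F$. As $N_E$ is a component, $P_E=P_F$. The generic
point of $(Y')^F_\infty$ is therefore a lifting of $P_E$, and by
\ref{arcs} again, the center of $\nu_E$ on $Y'$ is the generic point of
$F$. So $\nu_E$ is essential, and it is the image of $N_E$ by the Nash
map.
\end{proof}

\bigskip
\noindent{\bf References.}
\medskip

\begin{list}{}{\setlength{\leftmargin}{14mm}\setlength{\labelwidth}{12mm}}
\item[{[Br]}] R. Brody, {\em Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. 235, 213--219 (1978).

\item[{[EM]}] L. Ein, M. Musta\c{t}\u{a}, {\em Jet schemes and
singularities}, Proc. Sympos. Pure Math. 80, part 2, 505--546 (2009).

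\item[{[FD1]}] T. de Fernex, R. Docampo, {\em Terminal valuations and
the Nash problem}, Invent. Math. 203, 303--331 (2016).

\item[{[FD2]}] T. de Fernex, R. Docampo, {\em Differentials on the arc
space}, Duke Math. J. 169, 353--396 (2020).

\item[{[FP]}] J. Fern\'andez de Bobadilla, M. Pe Pereira, {\em The Nash
problem for surfaces}, Ann. of Math. 176, 2003--2029 (2012).

\item[{[HM]}] C. Hacon, J. McKernan, {\em On Shokurov's rational
connectedness conjecture}, Duke Math. J. 138, 119--136 (2007).

\item[{[IK]}] S. Ishii, J. Koll\'ar, {\em The Nash problem on arc
families of singularities}, Duke Math. J. 120, 601--620 (2003).

\item[{[Ko]}] J. Koll\'ar, {\em Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. 32, Springer (1996).

\item[{[Le]}] M. Lejeune-Jalabert, {\em Arcs analytiques et r\'esolution
minimale des singularit\'es des surfaces quasi-homog\`enes}, Lecture
Notes in Math. 777, Springer, 303--336 (1980).

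\item[{[LR]}] M. Lejeune-Jalabert, A.J. Reguera, {\em Exceptional
divisors that are not uniruled belong to the image of the Nash map},
J. Inst. Math. Jussieu 11, 273--287 (2012); arXiv:0811.2421.

\item[{[LA]}] M. Leyton-Alvarez, {\em R\'esolution du probl\`eme des
arcs de Nash pour une famille d'hypersurfaces quasi-rationnelles}, Ann.
Fac. Sci. Toulouse Math. 20, 613--667 (2011).

\item[{[Ma]}] H. Matsumura, {\em Commutative ring theory}, Cambridge
University Press (1986).

\item[{[Na]}] J. Nash, {\em Arc structure of singularities}, Duke Math.
J. 81, 31--38 (1995).

\item[{[PS]}] C. Pl\'enat, M. Spivakovsky, {\em The Nash problem of arcs
and the rational double point $E_6$}, Kodai Math. J. 35, 173--213
(2012).

\item[{[Re]}] A.J. Reguera, {\em A curve selection lemma in spaces of
arcs and the image of the Nash map}, Compositio Math. 142, 119--130
(2006).
\end{list}

\end{document}
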